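# A Brunn–Minkowski inequality for contingency tables with a correction depending only on the shorter side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(R,C;W)$ be the weighted number of $m\times n$ contingency tables with margins $R$ and $C$. We prove that $T$ satisfies the Brunn–Minkowski inequality, for arbitrary convex combinations of margins, up to the factor $\kappa^{\min\{m,n\}-1}$, where $\kappa$ is an absolute constant. The factor does not depend on the margins, the weights, the number of terms, or the longer side of the table. If only the column sums average to integers and the row sums have to be rounded, a factor exponential in $m$ is both sufficient and necessary.

## 1. Introduction

**(1.1) Volumes and integer points.** By the Brunn–Minkowski inequality, the volume of a polytope $\{x\ge 0:\ Mx=b\}$ is a log-concave function of $b$. We study the corresponding property for the number of integer points in transportation polytopes. On a lattice, concavity along lines does not imply the inequality for convex combinations of three or more points, and these general combinations are our subject.

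**(1.2) Contingency tables.** We write $|B|$ for the sum of the coordinates of a vector $B$, and $y^B=\prod_i y_i^{b_i}$. Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be non-negative integer vectors with $|R|=|C|$. A *contingency table with margins* $(R,C)$ is a non-negative integer matrix whose row sums are the $r_i$ and whose column sums are the $c_j$.

**(1.3) Definition.** For a non-negative $m\times n$ matrix $W=(w_{ij})$, put
$$T(R,C;W)=\sum_D\prod_{ij}w_{ij}^{d_{ij}},$$
where $D=(d_{ij})$ ranges over the tables with margins $(R,C)$, and $0^0=1$.

**(1.4) Integer flows.** A 0-1 matrix $W$ describes a bipartite network with $m$ sources and $n$ sinks, and $T(R,C;W)$ counts its integer flows with supplies $R$ and demands $C$. Flows in general acyclic networks, and hence the Kostant partition function, can also be written in this form, see Section 1.4 of [Ba07].

**(1.5) Earlier work.** Suppose that the integer margins $(R,C)$ are a convex combination $\sum_{k=1}^p\alpha_k(R_k,C_k)$. Barvinok [Ba07] asked whether
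$$T(R,C;W)\ \ge\ \prod_{k=1}^pT^{\alpha_k}(R_k,C_k;W).\tag{1.5.1}$$
For positive margins with a common total $N$, he proved this with the left side multiplied by
$$\frac{N^N}{N!}\cdot\frac{\prod_k\min\{\omega(R_k),\omega(C_k)\}^{\alpha_k}}{\omega(R)\,\omega(C)},\qquad\text{where}\quad\omega(B)=\prod_i\frac{b_i^{b_i}}{b_i!}.$$
Corollary 2.2 of that paper states the simpler factor $O(s)^{(a-1)/2}$, where $a=\min\{m,n\}$ and $s=N/a$.

Other approximate forms of (1.5.1) follow from the estimates by log-concave functions in [Ba09], [B+23], [LM26a] and [LM26b]. The resulting factors grow with the margins and with both dimensions.

Leake and Mohammadi Yekta [LM26b] recently proved (1.5.1) when the points $(R_k,C_k)$ lie on a line, and left the general case open. Their theorem is an essential tool below.

## 2. Main results

Throughout, $\kappa=5\cdot10^5$. We have not tried to optimize this constant.

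**(2.1) Theorem.** *Let $W$ be a non-negative $m\times n$ matrix, let $(R_1,C_1),\dots,(R_p,C_p)$ be non-negative integer margins, and let $\alpha_1,\dots,\alpha_p$ be positive numbers with sum $1$. Suppose that*
$$R=\sum_{k=1}^p\alpha_kR_k\quad\text{and}\quad C=\sum_{k=1}^p\alpha_kC_k$$
*are integer vectors. Then*
$$\kappa^{\min\{m,n\}-1}\,T(R,C;W)\ \ge\ \prod_{k=1}^pT^{\alpha_k}(R_k,C_k;W).$$

Thus the average margin $s$ disappears from the factor $O(s)^{(a-1)/2}$. For a fixed number of rows, (1.5.1) holds up to a constant, whatever the number of columns. The margins may have zero entries and different totals.

(In the arXiv version of [Ba07], the derivation of Corollary 2.2 applies the log-convexity of $\omega$ in the wrong direction. Since $s\ge1$ for positive margins, the bound $O(s)^{(a-1)/2}$ does follow from Theorem 2.1.)

We deduce Theorem 2.1 by scaling $W$ so that the given margins become almost the heaviest of all margins.

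**(2.2) Theorem.** *Let $m\ge2$, let $W$ be a positive $m\times n$ matrix, and let $(R,C)$ be positive integer margins. Then there are positive numbers $y_i$, $z_j$ such that the matrix $Q=(w_{ij}y_iz_j)$ satisfies*
$$T(R',C';Q)\ \le\ \kappa^{m-1}\,T(R,C;Q)\quad\text{for all margins }(R',C').$$

The integrality of $R$ can be dropped. A *rounding* of $R$ is a vector $R^*$ with $r_i^*\in\{\lfloor r_i\rfloor,\lceil r_i\rceil\}$ for all $i$ and $|R^*|=|R|$.

**(2.3) Corollary.** *In the setting of Theorem 2.1, suppose only that $C$ is an integer vector. Then some rounding $R^*$ of $R$ satisfies*
$$(2\kappa)^m\,T(R^*,C;W)\ \ge\ \prod_{k=1}^pT^{\alpha_k}(R_k,C_k;W).$$

**(2.4) Sharpness of Corollary 2.3.** The factor has to be exponential in $m$. Take the $3\times2$ matrix of ones, $\alpha_k=1/3$, and the margins
$$\bigl((1,1,1),(2,1)\bigr),\qquad\bigl((1,1,1),(1,2)\bigr),\qquad\bigl((0,0,0),(0,0)\bigr).$$
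The numbers of tables are $3$, $3$ and $1$, while $C=(1,1)$ and $T(R^*,C;W)\le2$ for every $R^*$. A block diagonal sum of $m/3$ copies therefore needs a factor of at least $(9/8)^{m/9}$.

The integrality of $C$ cannot be dropped as well. For the $2\times4t$ matrix of ones, take the midpoint of $\bigl((2t,2t),(1,\dots,1)\bigr)$ and the zero margins. Every rounding gives $\binom{2t}{t}$ tables, and $\binom{4t}{2t}^{1/2}\big/\binom{2t}{t}$ grows like $t^{1/4}$.

**(2.5) What remains open.** We do not decide whether the factor in Theorem 2.1 can be replaced by $1$. The midpoint inequality of [LM26b] holds coefficient by coefficient in the variables $w_{ij}$. The following example shows that this stronger form fails for three points.

Arrange $2t$ copies of the graph $K_{3,2}$ in a ring. Join consecutive copies alternately by one and by two edges, so that each vertex of degree $2$ receives one new edge. Let $W$ be supported on the resulting cubic bipartite graph.

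Give the endpoints of the new edges margin $1$ for all $k$. In each copy, give the other two vertices the margins $(2,1)$, $(1,2)$, $(0,0)$ for $k=1,2,3$ respectively. All the averaged margins equal $1$.

Consider the monomial that contains every edge once. Its coefficient in $\prod_kT(R_k,C_k;W)$ is $9^t$: the third table consists of the new edges, and each copy can be divided between the other two tables in three ways.

Its coefficient in $T^3(R,C;W)$ is the number of proper 3-edge-colorings. The three new edges at a copy must get distinct colors, which can be arranged in $3\cdot2^t$ ways, and each copy then has two completions. So the coefficient is $3\cdot8^t$, which is less than $9^t$ for $t\ge10$.

**(2.6) Plan of the proof.** We scale $W$ so that the total weight of tables with given column sums is maximal at every vertex of the cube $C+\{0,1\}^n$. This cube meets every parity class. Hence the midpoint inequality bounds any $T(R',C';Q)$ in terms of the entropy of the row sums of a random table, with no loss coming from the columns.

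We then bound that entropy, and also $T(R,C;Q)$, from below in terms of cuts in a weighted graph on the $m$ rows. A combinatorial lemma shows that the two products of cuts match. Section 3 contains the preliminaries and Section 4 the proofs.

## 3. A probabilistic representation of $T(R,C;W)$

A non-negative sequence $(a_k)$ is *log-concave* if its support is an interval and $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. The following result is contained in Theorem 3.1 of [LM26b].

**(3.1) Theorem.** *Let $M$ be a totally unimodular matrix, $w$ a positive vector and $u$ a non-negative integer vector. Let $Z(b)$ be the sum of $w^x$ over the integer vectors $x$ with $Mx=b$ and $0\le x\le u$. If $b'$, $b''$ and $b=(b'+b'')/2$ are integer vectors, then*
$$Z(b')\,Z(b'')\le Z(b)^2.$$

By monotone convergence, some entries of $u$ may be infinite, provided the sums stay finite. For a coordinate vector $e$, the sequence $k\mapsto Z(b+ke)$ is then log-concave. Its support is an interval because a totally unimodular system with integer data that has a real solution also has an integer one.

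A family of sets is *laminar* if any two members are nested or disjoint. The incidence matrix of a union of two laminar families is totally unimodular, see Theorem 41.11 of [Sc03]. This property survives appending columns $\pm e$.

**(3.2) Log-concave distributions.** Convolution preserves log-concavity. Let $H$ denote the entropy. If an integer random variable $\zeta$ has a log-concave distribution with variance $v$, then
$$\frac1{\sqrt{1+12v}}\le\max_k\mathbf P(\zeta=k)\le\frac2{\sqrt{1+4v}}\qquad\text{and}\qquad e^{2H(\zeta)}\le\frac{\pi e}6(1+12v),\tag{3.2.1}$$
see Theorem 1.1 and Proposition 3.1 of [B+22].

Let $h_k(q)=\sum_{|x|=k}q^x$ be the complete symmetric polynomial, with $h_k=0$ for $k<0$. For positive $q$, the sequence $h_k(q)$ is a convolution of geometric sequences, so it is log-concave.

We also have $k!\,h_k(q)=\mathbf E\,(\sum_iq_i\tau_i)^k$ for independent standard exponential variables $\tau_i$. The Cauchy–Schwarz inequality therefore gives
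$$h_k^2\le\frac{k+1}k\,h_{k-1}h_{k+1}\quad\text{for }k\ge1.\tag{3.2.2}$$

**(3.3) Scaling.** Let $W$, $R$ and $C$ be as in Theorem 2.2. For any column sums $C'$,
$$\sum_{R'}T(R',C';W)\,y^{R'}=\prod_{j=1}^nh_{c'_j}(w_{1j}y_1,\dots,w_{mj}y_m).$$
The vectors $R'$ with $T(R',C;W)>0$ span a simplex that contains $R$ in its relative interior. Hence $\sum_{R'}T(R',C;W)\,y^{R'-R}$ attains its minimum over positive vectors $y$. Fix a minimum point $y$.

Now choose $z_j>0$ so that the $j$th column $q_j$ of $Q=(q_{ij})=(w_{ij}y_iz_j)$ satisfies
$$h_{c_j}(q_j)=h_{c_j+1}(q_j).$$
By log-concavity, this common value is $\max_kh_k(q_j)$. Since $m\ge2$, we have $h_{c_j+1}(q_j)>q_{ij}h_{c_j}(q_j)$, and so $q_{ij}<1$. With $F=\prod_jh_{c_j}(q_j)$, we obtain
$$\sum_{R'}T(R',C';Q)\le F\quad\text{for all }C',\quad\text{with equality if }C'\in C+\{0,1\}^n.\tag{3.3.1}$$

For $C'\in C+\{0,1\}^n$, let $X$ be the random table with column sums $C'$ and $\mathbf P(X=D)=F^{-1}\prod_{ij}q_{ij}^{d_{ij}}$. Its vector $\xi$ of row sums satisfies
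$$\mathbf P(\xi=R')=T(R',C';Q)/F.\tag{3.3.2}$$
If $C'=C$, then $\mathbf E\,\xi=R$ by the choice of $y$.

The columns $X_1,\dots,X_n$ of $X$ are independent. The column $X_j$ is distributed as a vector of independent geometric variables $g_i$, with $\mathbf P(g_i\ge k)=q_{ij}^k$, conditioned on having sum $c'_j$. Geometric variables are used in a similar way in [BH10].

## 4. Proofs

**(4.1) Notation.** Let $[m]=\{1,\dots,m\}$. For a vector $x$ and a set $S\subset[m]$, we write $x(S)=\sum_{i\in S}x_i$ and $S^c=[m]\setminus S$.

Let $v_j$ be the vector with coordinates $q_{ij}/(1-q_{ij})^2$. These are the variances of the geometric variables of column $j$. For disjoint sets $S,S'\subset[m]$, put
$$\gamma(S,S')=\sum_{j=1}^n\frac{v_j(S)\,v_j(S')}{v_j([m])}.$$
This is the total weight of the edges between $S$ and $S'$ in a weighted complete graph on $[m]$. Comparing term by term, we get
$$\gamma(S,S')\le\sum_j\min\{v_j(S),v_j(S')\},\qquad\sum_j\min\{v_j(S),v_j(S^c)\}\le2\gamma(S,S^c).\tag{4.1.1}$$

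We begin with a single column and drop the index $j$.

**(4.2) Lemma.** *Let $q\in(0,1)^m$ and $c\ge1$ satisfy $h_c(q)=h_{c+1}(q)$, and put $v_i=q_i/(1-q_i)^2$. Let $d\in\{c,c+1\}$, and let $X$ be the random vector with $\mathbf P(X=x)=q^x/h_d(q)$ for non-negative integer $x$ with $|x|=d$. Let $S$ and $S'$ be disjoint non-empty sets, and put*
$$u=\min\{v(S),v(S')\},\qquad V=\operatorname{var}\bigl(X(S)\bigm|X(S\cup S')\bigr).$$
*Then*

1. $\operatorname{var}X(U)\le2\min\{v(U),v(U^c)\}$ *for every* $U\subset[m]$;
2. $\mathbf E\min\{1,2V\}\ge\min\{1,u\}/16$;
3. $\mathbf E\ln(1+12V)\ge\ln(u/1650)$.

*Proof.* Write $h_k=h_k(q)$.

*Part (1).* For $i\ne i'$ and $k,l\ge0$, log-concavity gives
$$\mathbf P(X_i\ge k,\ X_{i'}\ge l)=q_i^kq_{i'}^l\frac{h_{d-k-l}}{h_d}\le\mathbf P(X_i\ge k)\,\mathbf P(X_{i'}\ge l).$$
Summing over $k,l\ge1$, we see that the covariance of $X_i$ and $X_{i'}$ is non-positive.

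Moreover, $\mathbf P(X_i\ge k)=q_i^kh_{d-k}/h_d\le q_i^k$, so
$$\mathbf EX_i^2\le\frac{q_i(1+q_i)}{(1-q_i)^2}\le2v_i.$$
Hence $\operatorname{var}X(U)\le2v(U)$. Since $X(U)=d-X(U^c)$, Part (1) follows.

*Part (2).* Let $A_k$ and $B_k$ be the complete symmetric polynomials of degree $k$ in the $q_i$ with $i\in S$ and with $i\in S'$, respectively. Let $P_d(a,b)$ be the joint distribution of $X(S)$ and $X(S')$, and let $P_{d-1}$ be the same distribution with $d-1$ in place of $d$.

Given $X(S\cup S')=s$, the distribution $\pi_s(a)$ of $X(S)$ is proportional to $A_aB_{s-a}$. By considering two independent samples from $\pi_s$, we get
$$\min\{1,2V\}\ \ge\ 1-\sum_a\pi_s(a)^2\ \ge\ 1-\max_a\pi_s(a)\ \ge\ \sum_a\min\{\pi_s(a),\pi_s(a+1)\}.$$
Consequently,
$$\begin{aligned}\mathbf E\min\{1,2V\}&\ge\sum_{a,b\ge0}\min\{P_d(a+1,b),\,P_d(a,b+1)\}\\&=\frac{h_{d-1}}{h_d}\sum_{a,b\ge0}P_{d-1}(a,b)\min\Bigl\{\frac{A_{a+1}}{A_a},\frac{B_{b+1}}{B_b}\Bigr\}.\end{aligned}\tag{4.2.1}$$
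The ratio $h_{d-1}/h_d$ equals $1$ if $d=c+1$. If $d=c$, it is at least $1/2$ by (3.2.2).

Put $\rho=q(S)$. Let $x$ range over the non-negative integer vectors supported on $S$ with $|x|=a$, and let $\nu(x)$ be the number of non-zero coordinates of $x$. Then $\sum_xq^x\nu(x)=\rho A_{a-1}$. By the Cauchy–Schwarz inequality,
$$A_{a+1}=\sum_x\sum_{i\in S}\frac{q^xq_i}{\nu(x+e_i)}\ \ge\ \rho\sum_x\frac{q^x}{1+\nu(x)}\ \ge\ \frac{\rho A_a^2}{A_a+\rho A_{a-1}}.$$
That is,
$$\frac{A_a}{A_{a+1}}\le\frac{A_{a-1}}{A_a}+\frac1\rho.$$

The mean of $A_{a-1}/A_a$ under $P_{d-1}$ is $h_{d-2}/h_{d-1}\le1$. Also $1/\rho\le2+1/v(S)$. This is clear if $\rho\ge1$, and otherwise it follows from $v(S)\le\rho/(1-\rho)^2$.

Thus the mean of $A_a/A_{a+1}$ under $P_{d-1}$ is at most $3+1/u$, and the same holds for $B_b/B_{b+1}$. The minimum in the last line of (4.2.1) is at least the reciprocal of the sum of these two ratios. By Jensen's inequality,
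$$\mathbf E\min\{1,2V\}\ge\frac1{12+4/u}\ge\frac{\min\{1,u\}}{16}.$$

*Part (3).* Put $u'=\max\{v(S),v(S')\}$ and $u''=v\bigl((S\cup S')^c\bigr)$, and let $M=\max_{a,b}P_d(a,b)$.

Before conditioning, the sums of the geometric variables over $S$, $S'$ and $(S\cup S')^c$ are independent and log-concave, and $d$ is a mode of their total. Hence (3.2.1) gives
$$M^2\le\frac{64\,\bigl(1+12(u+u'+u'')\bigr)}{(1+4u)(1+4u')(1+4u'')}.$$
Let $H_0$ be the entropy of $X(S\cup S')$. This variable is log-concave, so by Part (1) and (3.2.1),
$$e^{2H_0}\le\frac{\pi e}6\bigl(1+24\min\{u+u',u''\}\bigr).$$
Next,
$$\begin{aligned}\bigl(1+12(u+u'+u'')\bigr)\bigl(1+24\min\{u+u',u''\}\bigr)&\le\bigl(1+24(u+u')\bigr)(1+24u'')\\&\le72(1+4u')(1+4u'').\end{aligned}$$
Therefore $M^2e^{2H_0}\le6600/(1+4u)\le1650/u$.

Finally, on the event $X(S\cup S')=s$ we have
$$(1+12V)^{-1/2}\le\max_a\pi_s(a)\le\frac M{\mathbf P\bigl(X(S\cup S')=s\bigr)}.$$
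Taking logarithms and averaging gives $\mathbf E\ln(1+12V)\ge-\ln\bigl(M^2e^{2H_0}\bigr)$. ∎

Next we compare two kinds of cuts. A *splitting sequence* consists of pairs $(S_t,S'_t)$, $t=1,\dots,m-1$, obtained as follows. We start with the partition $\{[m]\}$, and at step $t$ we divide one of the current parts into two non-empty sets $S_t$ and $S'_t$.

The proof of the next lemma uses a variant of the strong components of Benczúr and Karger [BK15] and the maximum adjacency order of Nagamochi and Ibaraki [NI92].

**(4.3) Lemma.** *There are a splitting sequence $(S_t,S'_t)$ and a laminar family $L_1,\dots,L_{m-1}$ of non-empty proper subsets of $[m]$ such that every $x\in\mathbb R^m$ is determined by $|x|,x(L_1),\dots,x(L_{m-1})$, and*
$$\prod_{t=1}^{m-1}\bigl(1+\gamma(L_t,L_t^c)\bigr)\le49^{m-1}\prod_{t=1}^{m-1}\bigl(1+\gamma(S_t,S'_t)\bigr).$$

*Proof.* For $P\subset[m]$ with at least two elements, let $\mu(P)$ be the minimum of $\gamma(U,P\setminus U)$ over the non-empty proper subsets $U$ of $P$. Put $\ell(P)=1+\mu(P)$.

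We define the *children* of $P$ as follows. Start from the partition $\{P\}$. As long as some part $U$ with at least two elements has $\ell(U)\le2\ell(P)$, divide it along a minimum cut. The process ends with $s(P)\ge2$ parts, the children, and they have two properties:

- the total weight of the edges between different children is at most $2\ell(P)\bigl(s(P)-1\bigr)$;
- every child $U$ that is not a singleton has $\ell(U)>2\ell(P)$.

Applying this recursively to $[m]$, we get a rooted tree of sets whose leaves are the singletons. Below, $P$ ranges over its inner nodes. We have $\sum_P(s(P)-1)=m-1$. Put
$$\Pi=\prod_P\ell(P)^{s(P)-1}.$$

*The laminar family.* Take all the children of each inner node except one. These $m-1$ sets $L_t$ form a laminar family. Going down the tree, we see that $|x|$ and the numbers $x(L_t)$ determine $x$. Let $\widehat L_t$ be the parent of $L_t$.

Consider an edge whose endpoints lie in different children of $P$. The nodes that contain exactly one endpoint form two chains. Along each chain, the value of $\ell$ at the parent starts at $\ell(P)$ and at least doubles at each step. So the edge contributes at most $4/\ell(P)$ times its weight to $\sum_t\gamma(L_t,L_t^c)/\ell(\widehat L_t)$. Therefore
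$$\sum_t\frac{1+\gamma(L_t,L_t^c)}{\ell(\widehat L_t)}\le(m-1)+\sum_P8\bigl(s(P)-1\bigr)=9(m-1).$$
By the inequality of arithmetic and geometric means,
$$\prod_t\bigl(1+\gamma(L_t,L_t^c)\bigr)\le9^{m-1}\,\Pi.\tag{4.3.1}$$

*The splitting sequence.* Fix $P$ and write $s=s(P)$. Order its children $U_1,\dots,U_s$ so that each $U_l$ with $l\ge2$ maximizes $\gamma(U,U_1\cup\dots\cup U_{l-1})$ among the children $U$ not yet listed. Let $\beta_l$ be this maximum. We divide $P$ by splitting off $U_s,U_{s-1},\dots,U_2$ in turn, so that the weights of the splits are $\beta_s,\dots,\beta_2$. Doing this from the root down gives a splitting sequence.

Choose the $r$ smallest of the numbers $\beta_2,\dots,\beta_s$, and let $\beta$ be the largest of those chosen. Cut the list $U_1,\dots,U_s$ just before each chosen index, which produces $r+1$ blocks. Each block is joined to the rest of $P$ by weight at least $\mu(P)$. By the choice of the order, each child is joined to the union of the earlier blocks by weight at most $\beta$. Thus $(r+1)\mu(P)\le2(s-1)\beta$, and so
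$$1+\beta\ge\frac{r}{2(s-1)}\,\ell(P).$$
Multiplying over $r=1,\dots,s-1$ gives $\prod_{l=2}^s(1+\beta_l)\ge\bigl(\ell(P)/(2e)\bigr)^{s-1}$. Hence
$$\prod_t\bigl(1+\gamma(S_t,S'_t)\bigr)\ge(2e)^{-(m-1)}\,\Pi.$$
Since $18e<49$, the lemma follows from this and (4.3.1). ∎

We fix the sets given by Lemma 4.3 and put
$$\Delta=\prod_{t=1}^{m-1}\sqrt{1+\gamma(S_t,S'_t)}.$$
The next lemma adapts the induction of Gurvits [Gu08], see also [B+23], to the coordinates $x(L_t)$.

**(4.4) Lemma.** *We have $T(R,C;Q)\ge77^{-(m-1)}F/\Delta$.*

*Proof.* Consider the random table of Section 3.3 with column sums $C$, and put
$$\eta_t=\xi(L_t)-R(L_t),\qquad\sigma_t=2\sqrt{\gamma(L_t,L_t^c)},\qquad\theta_t=e^{-1/\sigma_t}.$$
Then $\mathbf E\,\eta_t=0$. By Part (1) of Lemma 4.2 and (4.1.1), we have $\mathbf E|\eta_t|\le\sigma_t$.

For $t=0,\dots,m-1$, let
$$\Phi_t=\inf_{x_{t+1},\dots,x_{m-1}>0}\mathbf E\Bigl[\mathbf 1\{\eta_1=\dots=\eta_t=0\}\prod_{s>t}\theta_s^{|\eta_s|}x_s^{\eta_s}\Bigr].$$
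By Jensen's inequality, $\Phi_0\ge e^{-(m-1)}$. By (3.3.2), $\Phi_{m-1}=T(R,C;Q)/F$.

Fix $t\ge1$ and positive numbers $x_s$ for $s>t$, and let
$$a_k=\mathbf E\Bigl[\mathbf 1\{\eta_1=\dots=\eta_{t-1}=0,\ \eta_t=k\}\prod_{s>t}\theta_s^{|\eta_s|}x_s^{\eta_s}\Bigr].$$
We claim that $(a_k)$ is log-concave. Take the entries of the table as variables, with weights $q_{ij}$. For each $s>t$, add non-negative integer variables $f_s$ and $f'_s$, with weights $\theta_sx_s$ and $\theta_s/x_s$. Impose the column sums $C$ and the equations
$$\eta_s=0\ \ (s<t),\qquad\eta_t=k,\qquad\eta_s=f_s-f'_s\ \ (s>t).$$
The columns of the table and the sets $L_s\times[n]$ form two laminar families of sets of cells, so this system is totally unimodular. The total weight of its solutions is $a_kF\prod_{s>t}(1-\theta_s^2)^{-1}$. The claim follows from Theorem 3.1.

Since $a_0>0$, there is $x_t>0$ such that $a_kx_t^k\le a_0$ for all $k$. Hence
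$$\Phi_{t-1}\le\sum_ka_k\theta_t^{|k|}x_t^k\le a_0\coth\frac1{2\sigma_t}\le a_0\sqrt{1+4\sigma_t^2}.$$
Taking the infimum over the $x_s$ with $s>t$, we get
$$\Phi_{t-1}\le4\sqrt{1+\gamma(L_t,L_t^c)}\ \Phi_t.$$
We multiply these inequalities and apply Lemma 4.3. The result is $\Phi_{m-1}\ge(28e)^{-(m-1)}/\Delta$, and $28e<77$. ∎

**(4.5) Lemma.** *For every $C'\in C+\{0,1\}^n$, the row sums $\xi$ of the random table with column sums $C'$ satisfy*
$$e^{H(\xi)}\ge600^{-(m-1)}\Delta.$$

*Proof.* Let $\mathcal F_t$ record the numbers $X_j(P)$ for all columns $j$ and all parts $P$ present just before the $t$th split. These numbers determine $\xi(S_1),\dots,\xi(S_{t-1})$. By the chain rule for entropy,
$$H(\xi)\ge\sum_{t=1}^{m-1}H\bigl(\xi(S_t)\bigm|\mathcal F_t\bigr).\tag{4.5.1}$$

Fix $t$. Let $u_j$ and $V_j$ be the quantities of Lemma 4.2 for column $j$ and the sets $S_t,S'_t$. Put $u=\sum_ju_j$ and $V=\sum_jV_j$.

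Given $\mathcal F_t$, the variables $X_j(S_t)$ are independent and log-concave, and the distribution of each depends only on $X_j(S_t\cup S'_t)$. So $\xi(S_t)$ is conditionally log-concave with variance $V$. Entropy is at least minus the logarithm of the largest probability, and (3.2.1) gives
$$2H\bigl(\xi(S_t)\bigm|\mathcal F_t\bigr)\ge\mathbf E\ln\frac{1+4V}4\ge\mathbf E\ln(1+12V)-\ln12.\tag{4.5.2}$$

Put $\lambda=\sum_j\min\{1,u_j\}$ and $Y=\sum_j\min\{1,2V_j\}$. The terms of $Y$ are independent and lie in $[0,1]$, and $\mathbf EY\ge\lambda/16$ by Part (2) of Lemma 4.2. Hence
$$\mathbf E\frac1{1+Y}=\int_0^1\mathbf E\,\tau^Y\,d\tau\le\int_0^1e^{-(1-\tau)\mathbf EY}\,d\tau\le\frac{16}\lambda.$$
Since $1+\lambda+12V\le(1+12V)\bigl(1+\lambda/(1+Y)\bigr)$, Jensen's inequality yields
$$\mathbf E\ln(1+12V)\ge\mathbf E\ln(1+\lambda+12V)-\ln17.\tag{4.5.3}$$

Now write $\lambda+12V=\sum_jZ_j$, where $Z_j=\min\{1,u_j\}+12V_j$. We have $\mathbf E\ln(Z_j/u_j)\ge-\ln1650$. This is trivial if $u_j\le1$, and it is Part (3) of Lemma 4.2 if $u_j>1$. By the concavity of the logarithm,
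$$\mathbf E\ln\frac{1+\sum_jZ_j}{1+u}\ge\sum_j\frac{u_j}{1+u}\,\mathbf E\ln\frac{Z_j}{u_j}\ge-\ln1650.\tag{4.5.4}$$

We have $12\cdot17\cdot1650<600^2$, and $u\ge\gamma(S_t,S'_t)$ by (4.1.1). Thus (4.5.2)–(4.5.4) give
$$H\bigl(\xi(S_t)\bigm|\mathcal F_t\bigr)\ge\ln\frac{\sqrt{1+\gamma(S_t,S'_t)}}{600}.$$
The lemma now follows from (4.5.1). ∎

The last step is a lattice form of the familiar comparison between the maximum and the entropy of a log-concave density, cf. [Fr97].

*Proof of Theorem 2.2.* Let $Q$ be as in Section 3.3, and fix margins $(R',C')$. Choose $C''\in C+\{0,1\}^n$ congruent to $C'$ modulo $2$, and put $C^*=(C'+C'')/2$.

Let $R''$ be any non-negative integer vector with $|R''|=|C''|$, and let $I$ be the set of $i$ for which $r'_i+r''_i$ is odd. For each $i\in I$, add a 0-1 variable of weight $1$ to the equation of row $i$. We apply Theorem 3.1 to this system with the right hand sides $(R',C')$ and $(R''+\mathbf 1_I,C'')$.

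The total weights at these two points are at least $T(R',C';Q)$ and $T(R'',C'';Q)$. At their midpoint, the total weight is the sum of $T(R^*,C^*;Q)$ over the roundings $R^*$ of $(R'+R'')/2$. Hence
$$\sqrt{T(R',C';Q)\,T(R'',C'';Q)}\ \le\sum_{R^*:\ \|2R^*-R'-R''\|_\infty\le1}T(R^*,C^*;Q).$$

We sum this over $R''$. Since $|R''|$ is fixed, each $R^*$ occurs for at most $3^{m-1}$ vectors $R''$. Let $\xi$ be the vector of row sums of the random table with column sums $C''$. By (3.3.1) and (3.3.2),
$$\sqrt{F\,T(R',C';Q)}\ \sum_{R''}\sqrt{\mathbf P(\xi=R'')}\ \le\ 3^{m-1}F.$$
The sum on the left is at least $e^{H(\xi)/2}$ by Jensen's inequality. Applying Lemma 4.5 and then Lemma 4.4, we conclude that
$$T(R',C';Q)\le9^{m-1}Fe^{-H(\xi)}\le5400^{m-1}\frac F\Delta\le(5400\cdot77)^{m-1}\,T(R,C;Q).$$
Since $5400\cdot77<\kappa$, the proof is complete. ∎

*Proof of Theorem 2.1.* Both sides are continuous in $W$, so we may take $W$ positive. If a coordinate of $R$ or $C$ is zero, it is zero for every $k$, and we delete that row or column. If nothing remains, all the values of $T$ equal $1$.

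Transposing if necessary, we assume $m\le n$. If $m=1$, then $T(R,C;W)=\prod_jw_{1j}^{c_j}$ and equality holds. If $m\ge2$, Theorem 2.2 gives
$$T(R_k,C_k;W)\,y^{R_k}z^{C_k}\le\kappa^{m-1}\,T(R,C;W)\,y^Rz^C\quad\text{for }k=1,\dots,p.$$
We raise the $k$th inequality to the power $\alpha_k$ and multiply. The powers of $y$ and $z$ cancel. ∎

*Proof of Corollary 2.3.* Let $I$ be the set of $i$ for which $r_i$ is not an integer. Add a row $0$, and add one new column for each $i\in I$. This column has weight $1$ in rows $0$ and $i$. All other new weights are $0$.

Let $\epsilon$ be a random 0-1 vector supported on $I$ with $\mathbf E\,\epsilon=\lceil R\rceil-R$. For each $k$ and each value of $\epsilon$, consider the row sums $(|I|-|\epsilon|,\,R_k+\epsilon)$ and the column sums $(C_k,1,\dots,1)$. The enlarged tables with these margins have total weight at least $T(R_k,C_k;W)$.

Average these margins over $k$ and $\epsilon$. The result is an integer vector, because $|R|=|C|$ is an integer. The enlarged tables with the averaged margins have total weight $\sum_{R^*}T(R^*,C;W)$, where $R^*$ ranges over the roundings of $R$.

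By Theorem 2.1 for $m+1$ rows, this sum is at least $\kappa^{-m}\prod_kT^{\alpha_k}(R_k,C_k;W)$. It has at most $2^m$ terms, and the corollary follows. ∎
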